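# Convergence of mean-field ground states in a transverse field, by reduction modulo $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ioffe and Levit proved that the logarithmic ground-state profiles $\psi_N$ of mean-field models with polynomial interaction are precompact, and that their limit points are weak KAM solutions. For spin $\frac12$ we prove that the whole sequence converges, with an explicit limit and rate, for every polynomial interaction outside an explicit exceptional class of degenerate ones. No separation of the wells is assumed. The key is a rigidity theorem, proved in characteristic $p$: two nondegenerate wells have the same perturbation series only if an exact symmetry exchanges them. We also prove a selection principle for any number of spin states.

## 1. Introduction

### 1.1 The model and earlier work

Let $B=(\lambda_{\alpha\beta})$ be a symmetric, nonnegative, irreducible $d\times d$ matrix with zero diagonal, and let $F$ be a real polynomial. On $(\mathbb C^d)^{\otimes N}$ consider
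$$-H_N=NF(M^N)+\sum_i B_i,$$
where $M^N$ is the vector of empirical frequencies of the labels. The symmetric subspace has an orthonormal basis $|m\rangle$, indexed by the points of $N^{-1}\mathbb Z^d$ in the simplex $\Delta_d$. Let $J$ be the matrix of $-H_N/N$ in this basis, and let $E(N)$ be its top eigenvalue. Its positive unit eigenvector $v=e^{-N\psi_N}$ is the ground state. Put
$$W=F+\sum_{\alpha,\beta}\lambda_{\alpha\beta}\sqrt{m_\alpha m_\beta},\qquad E_0=\max W,\qquad V=E_0-W,\qquad \mathcal M=\{V=0\}.$$
Points of $\mathcal M$ are called *wells*. Let $L_0(m,\cdot)$ be the Legendre transform of $\theta\mapsto\sum\lambda_{\alpha\beta}\sqrt{m_\alpha m_\beta}\,(\cosh(\theta_\beta-\theta_\alpha)-1)$.

**Theorem A** (Ioffe–Levit [IL]). *We have $E(N)\to E_0$ and $\mathcal M\subset\operatorname{int}\Delta_d$. The interpolated sequence $(\psi_N)$ is precompact in $C(\Delta_d)$. Every limit point $\psi$ has its local minima in $\mathcal M$ and satisfies, for all $T\geq0$,*
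$$\psi(m)=\inf_{\gamma(T)=m}\Big\{\psi(\gamma(0))+\int_0^T\big(L_0(\gamma,\dot\gamma)+V(\gamma)\big)\,dt\Big\}.\tag{1}$$

The formulas in [IL] correspond to replacing $B$ by the associated Markov generator. This changes $F$ by a linear function, which we have absorbed.

Equation (1) has many solutions when there are several wells. Ioffe and Levit expect the limit to be unique for a large class of models. For spin $\frac12$ they treat a single well, a symmetric pair, and wells separated by a curvature criterion.

The semiclassical theory of Helffer–Sjöstrand [HS], adapted to difference operators by Klein–Rosenberger [KR], attaches a perturbation series to each nondegenerate well. Deleporte [D] and Manai–Warzel [MW] determine the first quantum correction for Toeplitz operators and for spin systems, respectively. Deleporte also proves concentration, up to $O(N^{-\infty})$, on the wells that optimize it.

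For the analogous vanishing-viscosity problem on a torus, convergence is known when one well has strictly the lowest harmonic energy [JKM, AIPS]. Without this assumption it can fail in one dimension, by a recent example of Liu, Tran and Yu; see [MNT] for an account and an extension. As far as I know, no earlier result excludes ties to all orders between inequivalent wells.

### 1.2 Results

Multiplying $H_N$ by a positive constant does not change the ground state. We therefore normalize the spin-$\frac12$ model as
$$-H_N=NF\Big(\frac1N\sum_i\sigma^z_i\Big)+2\sum_i\sigma^x_i .$$
We use the magnetization $m\in[-1,1]$ as coordinate, so that $W=F+2\sqrt{1-m^2}$. The wells are roots of the nonzero polynomial
$$\mathcal D=(E_0-F)^2-4(1-m^2),$$
so there are finitely many. At a well $a$ write $V(a+x)=\kappa_ax^{2k_a}(1+O(x))$ with $\kappa_a>0$. The well is *nondegenerate* if $k_a=1$. Define
$$\sigma(m)=\frac1{\sqrt{1-m^2}},\qquad \vartheta(m)=\operatorname{arcosh}\frac{E_0-F(m)}{2\sqrt{1-m^2}},\qquad \chi(a)=2\sigma(a)-\sqrt{2V''(a)/\sigma(a)}.$$
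A degenerate well is *resonant* if
$$k_a=2,\ \ \kappa_a=\frac{a^2}{9(1-a^2)^{7/2}},\qquad\text{or}\qquad a=0,\ \ k_a=3,\ \ \kappa_a=\frac1{36}.$$
Call $F$ *exceptional* if $\max_{\mathcal M}\chi$ is attained both at a resonant well and at a nondegenerate well. In particular, $F$ is not exceptional if its wells are all nondegenerate or all degenerate.

**Theorem 1 (convergence).** *Let $F$ be any non-exceptional polynomial. There is a well $a_*$, maximizing $\chi$, with the following property. Put $S=\{\pm a_*\}$ if $F$ is even and $S=\{a_*\}$ otherwise, and let*
$$\psi(m)=\frac12\min_{a\in S}\Big|\int_a^m\vartheta\Big|.$$
*Then $|\psi_N-\psi|\le C\varepsilon_N$ at all lattice points of $[-1,1]$. Here, with $k=\max_ak_a$, we have $\varepsilon_N=N^{-1}\log N$ if $k=1$ and $\varepsilon_N=N^{-(k+1)/(2k)}$ if $k\ge2$.*

The rate $N^{-1}\log N$ is attained already for $F=0$.

Fix a small $\delta_0>0$. Let $J_a$ be the restriction of $J$ to $I_a=[a-\delta_0,a+\delta_0]$, and let $E_a(N)$ be its top eigenvalue.

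**Theorem 2 (rigidity).** *Let $F$ be any polynomial and let $a_1\ne a_2$ be nondegenerate wells. If $E_{a_1}(N)-E_{a_2}(N)=O(N^{-n})$ for all $n$, then $F$ is even and $a_2=-a_1$.*

**Corollary 3 (any spin).** *For spin $\mathsf s$ and $\lambda>0$, let $-H_N=NF(\frac1{\mathsf sN}\sum S_i^z)+\lambda\sum S_i^x$. Suppose that $2F/(\mathsf s\lambda)$ is not exceptional, and let $\psi$ be its limit in Theorem 1. Then, uniformly on the lattice points of $\Delta_{2\mathsf s+1}$,*
$$\psi_N(m)=2\mathsf s\,\psi(x)+\tfrac12\operatorname{Ent}\big(m\,\big|\operatorname{Bin}(2\mathsf s,\tfrac{1+x}2)\big)+O(\varepsilon_N),\qquad x=\sum_{j=0}^{2\mathsf s}\frac{j-\mathsf s}{\mathsf s}\,m_j,$$
*where $\operatorname{Ent}$ is relative entropy.*

For general $d$, let $\mathsf d(x,y)$ be the infimum of the integral in (1) over all $T$ and all curves from $x$ to $y$. For $z\in\mathcal M$ define, on the tangent space of the simplex,
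$$A=\tfrac12\sum\lambda_{\alpha\beta}\sqrt{z_\alpha z_\beta}\,(e_\alpha-e_\beta)^{\otimes2},\qquad \Sigma(z)=\tfrac12\sum\lambda_{\alpha\beta}\sqrt{z_\alpha/z_\beta},$$
$$\chi(z)=\Sigma(z)-\operatorname{tr}\big(\tfrac12A^{1/2}V''(z)A^{1/2}\big)^{1/2}.$$
This agrees with the previous $\chi$ for spin $\frac12$. Let $\mathcal M^*$ be the set of maximizers of $\chi$ on $\mathcal M$.

**Theorem 4 (all $d$, $B$, $F$).** *Every limit point in Theorem A satisfies*
$$\psi=\min_{z\in\mathcal M^*}\{\psi(z)+\mathsf d(z,\cdot)\}.$$
*Suppose that the components of $\mathcal M$ meeting $\mathcal M^*$ form one orbit under the label permutations preserving $F$ and $B$. Then $\psi_N\to\mathsf d(\mathcal M^*,\cdot)$ uniformly.*

Theorems 1 and 2 are the main results. Theorem 4 combines Theorem A with a harmonic approximation of the kind used in [D]. I do not settle convergence for exceptional $F$, nor for general $d$ beyond Corollary 3 and Theorem 4.

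**Example.** For the $n$-body ferromagnet, $n\geq3$, at its critical field, the wells are $0$ and $\hat m$, together with $-\hat m$ for even $n$. One has $V''(0)=2$, $\sigma(\hat m)=n-1$ and $V''(\hat m)=2(n-1)^2(n-2)$. Hence
$$\chi(0)=0<2(n-1)-2\sqrt{(n-1)(n-2)}=\chi(\hat m),$$
so the ferromagnetic well is selected. This corrects Corollary 4.1 of the arXiv version of [IL], whose criterion omits the term $2\sigma$ and selects $0$.

## 2. Nondegenerate wells

Sections 2–5 concern spin $\frac12$. Put $h=2/N$ and $\beta(m)=\sqrt{(1-m)(1+m+h)}$. On the lattice $\{-1,-1+h,\dots,1\}$,
$$(Jf)(m)=\beta(m)f(m+h)+\beta(m-h)f(m-h)+F(m)f(m).$$
With $c_N(m)=\binom N{N(1+m)/2}$, the substitution $f=\sqrt{c_N}\,u$ turns $J$ into
$$(Lu)(m)=(1-m)u(m+h)+(1+m)u(m-h)+F(m)u(m).$$
In terms of $r(m)=u(m+h)/u(m)$, the equation $Lu=Eu$ reads
$$(1-m)r(m)+\frac{1+m}{r(m-h)}+F(m)=E.\tag{2}$$

Let $a$ be a nondegenerate well and $x=m-a$. The functions
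$$r_0=\sqrt{\frac{1+m}{1-m}}\,e^{-\operatorname{sgn}(x)\vartheta}=\frac{E_0-F-x\sqrt{\mathcal D/x^2}}{2(1-m)},\qquad q=1-m-\frac{1+m}{r_0^2}$$
are analytic near $I_a$. The only zero of $q$ there is a simple zero at $a$.

**Lemma 5.** *Equation (2) has a formal solution $r=\sum r_n(m)h^n$, $\hat E_a=\sum E_nh^n$, with all $r_n$ analytic near $I_a$ and $E_1=\chi(a)/2$. There is a finitely generated ring $R\subset\mathbb R$, in which $r_0(a)$ and $q'(a)$ are units, such that $r\in R[[x,h]]$ and $\hat E_a\in R[[h]]$. Moreover, $\hat E_a$ is the asymptotic expansion of $E_a(N)$.*

*Proof.* At order $h^n$, $n\geq1$, equation (2) reads $qr_n=E_n+G_n$. Here $G_n$ is an integer polynomial in $m$, $1/r_0$ and the divided derivatives $r_j^{(i)}/i!$ with $j<n$. Set $E_n=-G_n(a)$ and divide by $q$. In particular,
$$E_1=(1+a)r_0'(a)/r_0(a)^2=\chi(a)/2.$$
The series $\sqrt{1+z}$ has coefficients in $\mathbb Z[1/2]$, so the Taylor coefficients of $r_0$ lie in a finitely generated ring. After adjoining $a$, $E_0$, $1/r_0(a)$ and $1/q'(a)$, the recursion stays in that ring.

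Truncate $r$ and $\hat E_a$ at order $n$, and call the truncated energy $E^{(n)}$. Define $u>0$ by the truncated ratios and put $f=\sqrt{c_N}\,u$. Then $Jf=(E^{(n)}+O(h^{n+1}))f$ pointwise on $I_a$. Passing to $J_a$ drops two positive boundary terms, so Perron–Frobenius gives $E_a(N)\le E^{(n)}+O(h^{n+1})$.

Since $f(m+h)/f(m)=e^{-\operatorname{sgn}(x)\vartheta+O(h)}$, the dropped terms are exponentially small relative to $\|f\|$. The Rayleigh quotient of $f|_{I_a}$ therefore gives the matching lower bound. ∎

## 3. Proof of Theorem 2

In characteristic $p$ the shift $m\mapsto m+h$ has order $p$, so $L$ becomes a periodic Jacobi matrix. Its monodromy is the difference analogue of the $p$-curvature; see [vdPS]. We show that each well gives a double root of the Floquet discriminant. This makes the series $\hat E_a$ algebraic, so it can be continued to $h=\infty$. There, two double roots can coexist only by symmetry.

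By Lemma 5 the two wells have the same series, which we call $E$. Let $D=\deg F$. Since $\mathcal D$ has two double roots, $D\geq2$.

If $D=2$, then $\mathcal D=G^2$ for a quadratic $G$ with the same leading coefficient as $E_0-F$. In the identity $(E_0-F-G)(E_0-F+G)=4(1-m^2)$ the first factor must be constant. Hence $F$ is even and $a_2=-a_1$. From now on $D\ge3$.

### Step 1. Reduction modulo $p$

Write $F=c(m-b)^D+(\text{terms of degree}\le D-2)$. Reflecting $m$ if necessary, assume $b\le0$. Take a ring $R$ as in Lemma 5 for both wells. Enlarge it so that the coefficients of $F$, and the numbers
$$b,\quad 1-b,\quad 2(D-1)-Db,\quad (1+b)^D-(b-1)^D,\quad 1\pm a_i,\quad a_1\pm a_2,$$
lie in $R$ and are units whenever they are nonzero. The second and third numbers are nonzero because $b\leq0$.

By the Nullstellensatz, $R$ maps to a number field. Hence it maps to $\mathbb K=\overline{\mathbb F}_p$ for all but finitely many primes $p$. Fix such a prime with $p\equiv1\pmod D$, sufficiently large in terms of $D$, and keep the same letters for the images. It suffices to prove over $\mathbb K$ that $F$ is even and $a_1+a_2=0$.

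### Step 2. Two double roots

View $\mathbb F_p$ as a cycle. Give the vertex $j$ and the edge $\{j,j+1\}$ the respective weights
$$f_j=F(m+jh)-E,\qquad w_j=(1-m-jh)(1+m+(j+1)h).$$
For $I\subset\mathbb F_p$ let
$$Z_I=\sum_{\text{matchings in }I}\ \prod_{\text{matched edges}}(-w_j)\prod_{\text{unmatched vertices}}f_j,\qquad Z=Z_{\mathbb F_p}.$$
As a polynomial in $m,E,h$, the sum $Z$ is invariant under $m\mapsto m+h$. It is therefore a polynomial in $E$, $h$ and $M=m^p-h^{p-1}m$. Its leading term in $M$ is $c^pM^D$. Also $\prod w_j=s^2-M^2$, where $s=1-h^{p-1}$.

Insert the solution of (2) at $a_i$, and put
$$X_j=(1-m-jh)\,r(m+jh),\qquad Y_j=\frac{1+m+(j+1)h}{r(m+jh)}.$$
These lie in $\mathbb K[[x,h]]$ and satisfy $w_j=X_jY_j$ and $-f_j=X_j+Y_{j-1}$.

In the expansion of $\prod(X_j+Y_{j-1})$, each vertex chooses an adjacent edge. By inclusion–exclusion, $-Z$ retains exactly the two terms in which no edge is chosen twice. Thus $-Z=\prod X_j+\prod Y_j$, and
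$$Z^2-4(s^2-M^2)=\Big(\prod X_j-\prod Y_j\Big)^2.$$
At $h=0$ the bracket equals $(r_0q)^p$, which vanishes to order $p$ at $x=0$. By Weierstrass preparation, the bracket has a root $x$ of positive valuation in an algebraic closure of $\mathbb K((h))$. Since $dM/dm\neq0$, the left side has a multiple root $M_i$ as a polynomial in $M$. Its residue is $a_i^p$.

Put
$$\mu=M/s,\qquad P(\mu)=Z/(c^ps^D),\qquad \eta=4c^{-2p}s^{2-2D}.$$
Then $P$ is monic of degree $D$, and $Q=P^2-\eta(1-\mu^2)$ has the distinct multiple roots $\mu_i=M_i/s$. At each of them,
$$P^2=\eta(1-\mu^2),\qquad (1-\mu^2)P'^2=\eta\mu^2,\qquad (1-\mu^2)(\partial_MZ)^2=4\mu^2.\tag{3}$$
It suffices to show that $F$ is even and $\mu_2=-\mu_1$. Label the wells so that $a_1^p\ne b$.

### Step 3. An algebraic curve

Let $\mathbb L=\mathbb K(h,E,\mu_1,\mu_2)$. We claim that every absolute value on $\mathbb L$ that is trivial on $\mathbb K$ satisfies
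$$T:=\max(|E|^{1/D},|M_i|^{1/p})\le\max(1,|h|).\tag{4}$$
Give $h,E,M$ the weights $1,D,p$. Then $Z$ has weighted degree $pD$, and its terms of top weight not containing $h$ are $c^pM^D-E^p$.

If (4) failed, all other terms would have absolute value less than $T^{pD}$. Since $|Z(M_i)|=|s^2-M_i^2|^{1/2}\le T^p$, this forces $|M_i|=T^p$. Then $|\mu_i|>1$ and $|\partial_MZ|=T^{p(D-1)}>1$, contradicting the last identity in (3).

It follows that $E$ is algebraic over $\mathbb K(h)$, since otherwise some absolute value has $|h|=1<|E|$. So $\mathbb L$ is the function field of a smooth projective curve over $\mathbb K$.

### Step 4. The poles of $h$

Consider a pole of $h$ at which $|\mu_1|\le1$. Work in a complete algebraically closed extension with residue field $\mathbb K$, and put $t=1/h$. We use the following notation.

- A bar denotes a residue class. The Gauss norm $\|\cdot\|$ of a polynomial or convergent series in $m$ is the largest absolute value of a coefficient. It is multiplicative.
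- $O(z)$ and $o(z)$ denote terms of norm $\le|z|$ and $<|z|$, respectively.
- $y\approx z$ means $|y-z|\le|t|^{\epsilon p}$, where $\epsilon>0$ depends only on $D$ and may be decreased finitely many times. Since $p$ is large, such errors are smaller than all the fixed powers of $t$ below.

In particular $\eta\approx0$, and
$$\mu=\frac{m-t^{p-1}m^p}{1-t^{p-1}}=m+O(t^{p-1}).$$

We have $\|f_0\|\geq1$. For $j\ne0$, the coefficient of $m$ shows that $\|f_j\|\ge|h|^{D-1}$. Also $\|w_j\|\le|h|^2$, and $\|w_0\|=\|w_{-1}\|=|h|$. Thus $\|w_j\|<\|f_jf_{j+1}\|$ for all $j$, and
$$\Big\|Z-\prod f_j\Big\|<\Big\|\prod f_j\Big\|.$$
After scaling to norm one, $P(m)$ and $\prod f_j$ therefore have proportional residues.

Since $P$ is monic and $P(\mu_1)\approx0$, it has a root with residue $\bar\mu_1$. Hence so does some $f_n$. There are two types of pole.

**Type I: $n\ne0$.** If $j^D\ne n^D$, then $f_j=c(j^D-n^D)h^D+O(h^{D-1})$. All $D$-th roots of unity $\zeta$ lie in $\mathbb F_p$, and for $j=\zeta n$,
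$$f_j=cD(jh)^{D-1}\big(m-b-\zeta(\bar\mu_1-b)+o(1)\big).\tag{5}$$
So all roots of $P$ lie in the unit disc, $\|P\|=1$, and
$$\bar P=(\mu-b)^D-(\bar\mu_1-b)^D.\tag{6}$$

**Type II: $n=0$.** Now $|E|\le1$, and $f_j=c(jh)^D(1+O(t))$ for $j\neq0$. Again $\|P\|=1$. For $I\not\ni0$ we have $Z_I=(1+O(t^{2D-2}))\prod_{j\in I}f_j$. Expanding $Z$ at the vertex $0$ gives
$$\Phi:=\frac Z{Z_{\mathbb F_p\setminus\{0\}}}=F-E-g,\qquad g=\frac{w_0}{f_1}+\frac{w_{-1}}{f_{-1}}+O(t^{3D-3}).\tag{7}$$
On the unit disc, $P(m)$ equals $\Phi(m)$ times a unit of norm one, up to $O(t^{p-1})$. So $P\approx0$ at a point if and only if $\Phi\approx0$ there. At such a point, $P'\approx0$ if and only if $\Phi'\approx0$.

To expand $g$, use
$$w_0=h\big(1-m+t(1-m^2)\big),\qquad w_{-1}=h\big(1+m+t(1-m^2)\big),$$
$$c/f_{\pm1}=(\pm t)^D\Big(1\mp D(m-b)t+\big(\tbinom{D+1}2(m-b)^2+c'\big)t^2+O(t^3)\Big),$$
where $c'\in\mathbb K$. This yields
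$$cg=\begin{cases}-2mt^{D-1}+O(t^D),&D\text{ odd},\\ g_0+2t^D\big((D-1)m^2-Dbm\big)+D(D+1)t^{D+1}(m-b)^2+O(t^{D+2}),&D\text{ even}.\end{cases}\tag{8}$$
Here $g_0$ does not depend on $m$, and $|g_0|=|t|^{D-1}$. Put $\nu=D-1$ for odd $D$ and $\nu=D$ for even $D$. Since $2(D-1)\neq Db$,
$$\|g-g(0)\|=|g'(1)|=|t|^\nu.\tag{9}$$

### Step 5. The function $\mu_1$ is not constant

Suppose it is. Then $\mu_1=a_1^p\notin\{b,1,-1\}$. By (3), $P(\mu_1)\approx0\approx P'(\mu_1)$ at every pole of $h$, so (6) excludes type I. Together with (4), this shows that $E$ has no poles. Hence $E\in\mathbb K$.

At a pole of $h$ we now have $\Phi(\mu_1)\approx0\approx\Phi'(\mu_1)$. The elements $F(\mu_1)-E$ and $F'(\mu_1)$ of $\mathbb K$ have absolute value less than one, so they vanish. Therefore $g(\mu_1)\approx0\approx g'(\mu_1)$, contradicting (8).

### Step 6. There is a pole of $h$ at which $\mu_1\approx1$

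Where $|h|\le1$, (4) gives $|\partial_MZ|\le1$. By (3), $\mu_1-1$ cannot vanish there. So every zero of $\mu_1-1$ is a pole of $h$.

Next we compute the polynomial $Z$ modulo $h^{p-1}$. Nonempty matchings form free orbits under rotation. Each orbit contributes a multiple of $h^{p-1}$, because $\sum_{j\in\mathbb F_p}j^i=0$ for $0\le i<p-1$. For the empty matching, factor $F-E$ into linear factors and use $\prod_j(y+jh)=y^p-h^{p-1}y$. We obtain
$$Z\equiv(F(m)-E)^p\equiv F_p(M)-E^p\pmod{h^{p-1}},$$
where $F_p$ is $F$ with its coefficients raised to the power $p$.

By (3) and (4), the function $(1-\mu_1^2)F_p'(\mu_1)^2-4\mu_1^2$ is therefore $O(h^{p-1})$ at every zero of $h$. By Step 5 it is nonconstant, of degree $2D\deg\mu_1$ on the curve. Hence
$$\deg\mu_1\ge\frac{p-1}{2D}\deg h.$$
Counting the zeros of $\mu_1-1$, we find a pole of $h$ with $|\mu_1-1|\le|t|^{(p-1)/(2D)}$. Fix this pole. There $P(1)\approx0$.

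### Step 7. Reduction to two claims

**(A)** No $\mu$ with $|\mu|\leq1$ satisfies $P(\mu)\approx0\approx P'(\mu)$.

**(B)** If $P(-1)\approx0$, then $F$ is even.

Assume these claims. The polynomial $Q$ is monic of norm one, so its roots lie in the unit disc. If it had two distinct multiple roots $\approx1$, then $2P'(1)^2\approx Q''(1)\approx0$, contradicting (A). So $\mu_1$ is its only multiple root $\approx1$.

By (3) and (A), $\mu_2\approx\pm1$, and hence $\mu_2\approx-1$. By (B), $F$ is even. The substitution $(m,j)\mapsto(-m,-j)$ then shows that $P$ and $Q$ are even. Thus $-\mu_2$ is a multiple root $\approx1$, and $\mu_2=-\mu_1$, as required.

### Step 8. Proof of the claims

**Type I.** Since $b\ne1$, the polynomial (6) has simple roots. This proves (A).

If $P(-1)\approx0$, then $(1+b)^D=(b-1)^D$. By Step 1 this holds in $\mathbb R$, so $b=0$ and $D$ is even.

At $m=1$ we have $|f_j|=\|f_j\|\ge|h|^{D-1}$ for all $j\ne n$, by (5) and the formula preceding it. Expanding at the vertex $n$ gives
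$$Z/Z_{\mathbb F_p\setminus\{n\}}=f_n+O(h^{3-D}).$$
The left side has absolute value $|P(1)|\,\|f_n\|\le1$. Hence $F(1+nh)-E=O(1)$. The same argument at $m=-1$, with the vertex $-n$, gives $F(-1-nh)-E=O(1)$. Since $|1+nh|>1$, the odd part of $F$ vanishes. This proves (B).

**Type II.** We first record two facts. The first is
$$\xi\in\mathbb K\setminus\{1\},\quad g(\xi)-g(1)=o(t^{\nu+1})\quad\Longrightarrow\quad D\text{ is even},\ b=0,\ \xi=-1.\tag{10}$$
Indeed, (8) excludes odd $D$. For even $D$ it gives both $(D-1)(\xi+1)=Db$ and $\xi+1=2b$.

For the second, let $D$ be even and $b=0$, and put $\delta=g(1)-g(-1)$. If $F$ is even, then $\delta=0$ by symmetry. Otherwise let $D'\ge1$ be the degree of the odd part of $F$, and put $i=2D-D'$. By (7),
$$\delta=\frac{2h}{F(1-h)-E}-\frac{2h}{F(h-1)-E}+O(t^{3D-3})=C_1t^{i-1}\big(1+it+O(t^2)\big),\tag{11}$$
with $C_1\in\mathbb K^\times$.

To prove (B), note that $\Phi(\pm1)\approx0$ gives $F(1)=F(-1)$ and $\delta\approx0$. By (10) and (11), $F$ is even.

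To prove (A), suppose that $\Phi(\mu)\approx0\approx\Phi'(\mu)$. Write $\mu=\xi+x$ with $\xi\in\mathbb K$ and $|x|<1$. Then $\xi$ is a root of $F-F(1)$ of some multiplicity $l$ with $2\le l\le D$. For some $\kappa\in\mathbb K^\times$,
$$l\kappa x^{l-1}(1+O(x))\approx g'(\xi+x),\qquad \kappa x^l(1+O(x))\approx g(\xi+x)-g(1).\tag{12}$$

If $\xi=1$, then (9) and (12) give $|x|^{l-1}=|t|^\nu$. They also show that both $l\kappa x^{l-1}$ and $\kappa x^{l-1}$ equal $g'(1)(1+o(1))$. This forces $l=1$ in $\mathbb K$, which is false.

If $\xi\ne1$, then $l\le D-1$. The first relation in (12) gives $|x|^{l-1}\le|t|^\nu$, so $|x|<|t|$. The second gives $g(\xi)-g(1)=o(t^{\nu+1})$. By (10), $D$ is even, $b=0$ and $\xi=-1$. By (8),
$$\Gamma:=g'(-1)=C_2t^D\Big(1+\frac{D(D+1)}{2(D-1)}\,t+O(t^2)\Big),\qquad C_2\in\mathbb K^\times.$$
Now (12) becomes
$$l\kappa x^{l-1}=\Gamma(1+o(t)),\qquad \delta=(1-1/l)\,\Gamma x\,(1+o(t)).$$
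Thus $\delta\ne0$, so (11) applies. Eliminating $x$ gives $\delta^{l-1}=C_3\Gamma^l(1+o(t))$ with $C_3\in\mathbb K^\times$. Comparing the leading exponents and the next coefficients, we get
$$(i-1)(l-1)=Dl\ \text{ in }\mathbb Z,\qquad i(l-1)=\frac{lD(D+1)}{2(D-1)}\ \text{ in }\mathbb K.$$
Hence $p$ divides $2(D-1)(Dl+l-1)-lD(D+1)$. This integer is positive and bounded in terms of $D$, which is impossible for large $p$. This proves (A), and with it Theorem 2. ∎

## 4. Degenerate wells and selection

We return to real numbers and the usual $O$, $o$ notation. For $f$ supported in $I_a$,
$$\langle f,(E_0-J)f\rangle=\sum\beta(m)\big(f(m+h)-f(m)\big)^2+\sum\big(V-h\sigma+O(h^2)\big)f^2.\tag{13}$$
Let $a$ be a degenerate well and $k=k_a$. Write $\sigma(a+x)-\sigma(a)=\tau x^j(1+O(x))$. Thus $(j,\tau)=(1,\sigma'(a))$ if $a\ne0$, and $(j,\tau)=(2,\frac12)$ if $a=0$. Put
$$\ell=h^{1/\max(k+1,\,2k-j)},\qquad y=(m-a)/\ell .$$
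Note that $h^2\ll\ell^{2k}\ll h$.

**Lemma 6.** *We have $E_a(N)=E_0+h\sigma(a)-(e_a+o(1))\ell^{2k}$, where $e_a\ne0$ unless $a$ is resonant. If $a>0$ and $f$ is the top unit eigenvector of $J_a$, then $\sum y^nf^2$ has a finite positive limit for every integer $n\ge0$.*

*Proof.* By (13), the operator $\ell^{-2k}(E_0+h\sigma(a)-J_a)$ has the quadratic form
$$h^2\ell^{-2k-2}\sum\beta\,|\nabla f|^2+\sum U_h(y)f^2.$$
Here $\nabla$ is the difference quotient in $y$, and $U_h\ge cy^{2k}-C$. Locally uniformly $U_h\to U$, where $U=\kappa_ay^{2k}$ if $k<j+1$, and $U=\kappa_ay^{2k}-\tau y^j$ otherwise.

If $k>j+1$, the kinetic prefactor tends to zero. Test functions then show that the lowest eigenvalue tends to $e_a=\min U<0$. The measures $f^2$ concentrate on the minimizers of $U$. For $a>0$ there is a single minimizer, and it is positive.

If $k\le j+1$, the prefactor equals one. Let $e_a$ and $\phi>0$ be the ground energy and ground state of $\mathcal T=-\sqrt{1-a^2}\,\partial_y^2+U$. Test functions bound the upper limit of the lowest eigenvalue by $e_a$. The rescaled, interpolated eigenvectors are then tight and bounded in $H^1$. By lower semicontinuity, the eigenvalue tends to $e_a$ and the eigenvectors tend to $\phi$ in $L^2$.

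For $k<j+1$, clearly $e_a>0$. For $k=j+1$, the number $e_a$ is strictly increasing in $\kappa_a$, and it vanishes at the resonant value:

- For $a=0$, the function $e^{-y^4/24}$ is a positive zero mode of $-\partial^2+y^6/36-y^2/2$.
- For $a\neq0$, resonance means $\tau^2=9\kappa_a\sqrt{1-a^2}$, and $\mathcal T$ rescales to a multiple of $-\partial^2+y^4-3y$. With $G(z)=\operatorname{Ai}(4^{-1/3}z)$, this operator has the zero mode $yG(y^2)-2G'(y^2)$. The mode is positive, because $G'<0$ and $4G'^2-zG^2=\int_z^\infty G^2>0$ for $z\geq0$.

For $a>0$ and $k=2$, the function $\phi(y)-\phi(-y)$ vanishes at $0$. Its image under $\mathcal T-e_a$ is $2\tau y\phi(-y)$, which is positive for $y>0$. The Dirichlet spectrum of $\mathcal T$ on the half-line lies above $e_a$, so $\phi(y)>\phi(-y)$ for $y>0$. Hence all moments of $\phi^2$ are positive.

It remains to bound the moments of $f^2$ uniformly. For $\omega=(1+y^2)^n$, the eigenvalue equation gives
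$$\langle\omega f,(E_a(N)-J_a)\omega f\rangle=\sum\beta(m)\big(\omega(m+h)-\omega(m)\big)^2f(m)f(m+h).$$
The left side is at least $\ell^{2k}\sum(cy^{2k}-C)\omega^2f^2$. The right side is at most $C(h/\ell)^2\sum\omega^2f^2$, and $(h/\ell)^2\le\ell^{2k}$. Therefore $\sum y^{2k}\omega^2f^2\le C\sum\omega^2f^2$, which bounds $\sum\omega^2f^2$. ∎

**Proposition 7.** *If $F$ is not exceptional, there are a set $S$ of the form in Theorem 1 and a constant $C$ such that $E(N)-E_a(N)\ge h^C$ for all wells $a\notin S$ and all large $N$.*

*Proof.* By Lemmas 5 and 6, $E_a(N)=E_0+\chi(a)/N+o(1/N)$ at every well. Since $E(N)\ge\max_aE_a(N)$, it suffices to compare the maximizers of $\chi$.

If $F$ is even, mirror wells have equal local eigenvalues. We show that for any other two maximizers $a,a'$, the difference $E_a(N)-E_{a'}(N)$ eventually has a fixed sign and is at least a power of $h$ in size.

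If both wells are nondegenerate, this follows from Lemma 5 and Theorem 2. If exactly one is degenerate, it is not resonant, and the claim follows from $\ell^{2k}\gg h^2$.

If both are degenerate, then $\sigma(a)=\sigma(a')$. So we may assume $a'=-a<0$, and $F$ is not even. The number $E_{-a}(N)$ is the local eigenvalue at $a$ for the interaction $\tilde F(m)=F(-m)$. Write
$$F-\tilde F=\gamma(m-a)^n(1+O(m-a)).$$
Exchanging $F$ and $\tilde F$ if necessary, assume $\gamma>0$. Use the local eigenvector $\tilde f$ of $\tilde F$ as a test vector for $F$. By Lemma 6,
$$E_a(N)-E_{-a}(N)\ge\sum(F-\tilde F)\tilde f^2\ge c\ell^n.$$

Finally, take for $a_*$ a well whose local eigenvalue is eventually the largest. ∎

When all wells are nondegenerate, $a_*$ is thus a well whose series $\hat E_a$ is lexicographically largest.

## 5. Proof of Theorem 1 and Corollary 3

Put $\varphi=-h\log v=2\psi_N$, $u=v/\sqrt{c_N}$, $\varepsilon=\varepsilon_N$ and $\varrho(x,y)=|\int_x^y\vartheta|$. Values of $\varphi$ or $v$ at a well mean values at a nearest lattice point. Note that
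$$h\log(1/h)+h\int_{-1}^1(V+h)^{-1/2}\le C\varepsilon.$$
Also $E(N)=E_0+O(h)$. The lower bound follows from Lemmas 5 and 6, and the upper bound from the row sums of $J$.

**Barriers.** For a constant $K$, define $\mathcal D_\pm$ and $\vartheta_\pm$ by replacing $E_0$ with $E^\pm=E_0\pm Kh$. Put
$$\rho_\pm=\frac{2(1+m)}{E^\pm-F+\sqrt{\mathcal D_\pm}}=\sqrt{\frac{1+m}{1-m}}\,e^{-\vartheta_\pm}.$$
We use $\rho_+$ on $[-1+\delta_0,1]$, and $\rho_-$ on the part of this interval lying in $\mathcal G=\{V\ge2Kh\}$.

On these sets $\mathcal D_\pm\asymp V+Kh$ and $|\mathcal D_\pm'|\le C\sqrt{V+Kh}$. So $\log\rho_\pm$ and its derivative are bounded independently of $K$, once $h$ is small.

Let $U_\pm>0$ have ratios $U_\pm(m+h)/U_\pm(m)=\rho_\pm(m)$. Then $LU_\pm=(E^\pm+O(h))U_\pm$, including at $m=1$, with a constant independent of $K$. Fix $K$ so large that
$$LU_+>E(N)U_+,\qquad LU_-<E(N)U_-.$$

We have $|\vartheta_\pm-\vartheta|\le Ch(V+h)^{-1/2}$. Moreover, $\vartheta_\pm+\frac12\log(1-m)$ is uniformly Lipschitz. Riemann summation gives, for $x<y$ in an interval of definition,
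$$-h\log\frac{(\sqrt{c_N}\,U_\pm)(y)}{(\sqrt{c_N}\,U_\pm)(x)}=\varrho(x,y)+O(\varepsilon).\tag{14}$$
Reflecting $m$ gives analogous barriers that decay to the left.

**Upper bound.** Backward induction in (2), starting at $m=1$, gives $u(m+h)/u(m)\ge\rho_+(m)$. By (14) and its reflection,
$$\varphi(y)\le\varphi(x)+\varrho(x,y)+C\varepsilon\qquad(|x|\le1-\delta_0,\ |y|\le1).\tag{15}$$

**Lower bound.** Let $x_0<x_1$ be the extreme lattice points of a component of $\mathcal G$ between two wells. Normalize $U_-$ to equal $u$ at $x_0$, and its reflected version to equal $u$ at $x_1$. Their sum $U$ satisfies $LU<E(N)U$. Thus $u/U$ has no interior maximum, and $u\le U$. On a component containing $1$ or $-1$, one barrier suffices.

Points outside $\mathcal G$, and the inner endpoints of its components, are within $\varrho$-distance $C\varepsilon$ of a well. So (14) and (15) give, for all $m$,
$$\varphi(m)\ge\min_{a\in\mathcal M}\{\varphi(a)+\varrho(a,m)\}-C\varepsilon.\tag{16}$$

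**Removing the wells outside $S$.** Let $a\notin S$ be a well. Choose lattice points $a^-<a<a^+$ with $\varrho(a,a^\pm)=K'\varepsilon+O(h)$. By Proposition 7, the restriction of $J$ to $(a^-,a^+)$ has top eigenvalue at most $E(N)-h^C$. Applying its resolvent to the eigenvalue equation gives $v(a)\le Ch^{-C}\max_\pm v(a^\pm)$.

By (16), for one of the two signs and some well $a'$,
$$\varphi(a)\ge\varphi(a')+\varrho(a',a^\pm)-C'\varepsilon,$$
with $C'$ independent of $K'$. For large $K'$ this forces $a'\ne a$. Hence
$$\varphi(a)\ge\varphi(a')+\varrho(a',a)-C\varepsilon>\varphi(a').$$
Iterating, we reach $S$ in at most $|\mathcal M|$ steps. So (16) holds with the minimum restricted to $S$.

The function $\varphi$ is even when $F$ is. Combining with (15), we get
$$\varphi=\varphi(a_*)+\varrho(S,\cdot)+O(\varepsilon).$$
The normalization $\sum v^2=1$ gives $\min\varphi=O(h\log(1/h))$, so $\varphi(a_*)=O(\varepsilon)$. This proves Theorem 1. ∎

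*Proof of Corollary 3.* Realize each spin $\mathsf s$ as the symmetric part of $2\mathsf s$ spins $\frac12$. Then $H_N$ is the restriction of $\lambda/4$ times the normalized spin-$\frac12$ Hamiltonian with $N'=2\mathsf sN$ sites and interaction $2F/(\mathsf s\lambda)$. The ground state $v$ of the latter is totally symmetric, so it is also the ground state of $H_N$. Counting configurations gives
$$e^{-2N\psi_N(m)}=v(x)^2\binom N{Nm}\prod_j\binom{2\mathsf s}j^{Nm_j}\Big/\binom{N'}{N'(1+x)/2}.$$
Apply Theorem 1 and Stirling's formula. ∎

## 6. Proof of Theorem 4

The set $\mathcal M$ is compact and semialgebraic. It therefore has finitely many components, each connected by rectifiable paths. For a component $\mathcal C$, let $E_{\mathcal C}(N)$ be the top eigenvalue of $J$ restricted to a small closed neighbourhood $\Omega$ of $\mathcal C$.

**Local eigenvalues.** We claim that
$$N(E_{\mathcal C}(N)-E_0)\to\max_{\mathcal C}\chi.\tag{17}$$
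For $f$ supported in $\Omega$,
$$N\langle f,(E_0-J)f\rangle=\frac N2\sum_{m,m'}J_{mm'}(f(m)-f(m'))^2+\sum\big(NV-\Sigma+O(1/N)\big)f^2.$$
Fix $z\in\mathcal C$ and put $y=\sqrt N(m-z)$. On test functions, this form converges to that of
$$-\nabla\cdot A\nabla+\tfrac12V''(z)[y,y]-\Sigma(z),$$
whose spectrum has infimum $-\chi(z)$. This gives the lower bound in (17).

For the upper bound, apply the IMS localization formula at scale $R/\sqrt N$. It yields unit vectors $f_N$, supported in the intersection of $\Omega$ with balls of radius $R/\sqrt N$, on which the form is at most $N(E_0-E_{\mathcal C}(N))+C/R^2$.

This quantity is bounded above, so each support contains a point $z_N$ with $NV(z_N)\le C$. Since $V\geq0$, we also have $|\nabla V(z_N)|\le C/\sqrt N$. Along a subsequence, $z_N\to z\in\mathcal C$, and $NV(z_N+y/\sqrt N)$ converges locally uniformly to a nonnegative quadratic polynomial with Hessian $V''(z)$. Such a polynomial dominates a translate of $\frac12V''(z)[y,y]$.

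By irreducibility of $B$, the rescaled interpolations of $f_N$ are bounded in $H^1$. Compactness and lower semicontinuity show that the lower limit of the form is at least $-\chi(z)$. Letting $R\to\infty$ proves (17).

**Representation of a limit point.** We have $L_0\geq0$, and $L_0(m,\xi)\le C|\xi|^2$ for tangent vectors $\xi$, locally in the interior of the simplex. So $\mathsf d$ is locally Lipschitz there, and it vanishes between points of one component.

Where $V$ is bounded away from zero, $L_0+V\ge c|\xi|$. Hence $\mathsf d(\mathcal C,\cdot)$ is bounded away from zero outside any neighbourhood of $\mathcal C$.

By (1), $\psi(y)\le\psi(x)+\mathsf d(x,y)$, so $\psi$ is constant on each component. As $T\to\infty$, almost minimizing curves in (1) have bounded action and therefore come arbitrarily close to $\mathcal M$. It follows that
$$\psi=\min_{\mathcal C}\{\psi(\mathcal C)+\mathsf d(\mathcal C,\cdot)\}.$$
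Discard each $\mathcal C$ for which $\psi(\mathcal C)=\psi(\mathcal C')+\mathsf d(\mathcal C',\mathcal C)$ with some $\mathcal C'\ne\mathcal C$. Since then $\psi(\mathcal C')<\psi(\mathcal C)$, the triangle inequality shows that the minimum is unchanged.

For a remaining component, $\psi=\psi(\mathcal C)+\mathsf d(\mathcal C,\cdot)$ near a sufficiently small $\Omega$. Along the subsequence defining $\psi$, the values of $v$ near $\partial\Omega$ are therefore exponentially smaller than $\max_\Omega v$. The Rayleigh quotient of $v\mathbf 1_\Omega$ gives
$$E_{\mathcal C}(N)\ge E(N)-e^{-cN}\ge E_{\mathcal C'}(N)-e^{-cN}\qquad\text{for all }\mathcal C'.$$
By (17), $\mathcal C$ meets $\mathcal M^*$. This proves the formula for $\psi$.

Finally, $\min\psi=0$, and $\psi$ inherits the symmetries of $F$ and $B$. Under the orbit assumption $\psi$ thus vanishes on $\mathcal M^*$. So the only limit point is $\mathsf d(\mathcal M^*,\cdot)$. ∎

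## References

[AIPS] N. Anantharaman, R. Iturriaga, P. Padilla, H. Sánchez-Morgado, *Physical solutions of the Hamilton–Jacobi equation*, Discrete Contin. Dyn. Syst. Ser. B 5 (2005).

[D] A. Deleporte, *Low-energy spectrum of Toeplitz operators: the case of wells*, arXiv:1609.05680; *Low-energy spectrum of Toeplitz operators with a miniwell*, arXiv:1610.05902.

[HS] B. Helffer, J. Sjöstrand, *Multiple wells in the semi-classical limit I*, Comm. Partial Differential Equations 9 (1984).

[IL] D. Ioffe, A. Levit, *Ground states for mean field models with a transverse component*, arXiv:1210.2766.

[JKM] H. R. Jauslin, H. O. Kreiss, J. Moser, *On the forced Burgers equation with periodic boundary conditions*, Proc. Sympos. Pure Math. 65 (1999).

[KR] M. Klein, E. Rosenberger, *Asymptotic eigenfunctions for a class of difference operators*, Asymptot. Anal. 73 (2011); *Tunneling for a class of difference operators: complete asymptotics*, arXiv:1706.06315.

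[MNT] H. Mitake, P. Ni, H. V. Tran, *Vanishing discount and viscosity selection problems for mechanical Hamilton–Jacobi equations*, arXiv:2609.24009.

[MW] C. Manai, S. Warzel, *The spectral gap and low-energy spectrum in mean-field quantum spin systems*, arXiv:2302.00465.

[vdPS] M. van der Put, M. F. Singer, *Galois Theory of Difference Equations*, Lecture Notes in Math. 1666, Springer, 1997.
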